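\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic triangles and small forests in multicoloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2012, Cummings, Kr\'al', Pfender, Sperfeld, Treglown and Young asked whether the number of monochromatic triangles in a $k$-coloured $K_n$ is minimised by blowing up a largest triangle-free $(k-1)$-colouring. The answer is known only for $k\le 4$, and we do not settle it. We prove that the blow-up is optimal for every $k\ge3$ once the triangle is accompanied by a small forest. Any forest with $C\log k/\log\log k$ edges will do, where $C$ is an absolute constant, and we find all extremal colourings for large $n$. We also find the asymptotically sharp size of the forest that repairs a false conjecture of Erd\H{o}s from 1962 on triangles in graphs of given independence number.
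\end{abstract}

\maketitle

\section{Introduction}

Let $R_k$ be the least $n$ such that every colouring of the edges of $K_n$ with $k$ colours has a monochromatic triangle. For a graph $H$ on $h$ vertices, let $M_k(H,n)$ be the least number of monochromatic labelled copies of $H$ in a $k$-coloured $K_n$. The \emph{Ramsey multiplicity constant} of $H$ is
\[
m_k(H):=\lim_{n\to\infty}M_k(H,n)/n^h .
\]
Goodman~\cite{Go59} showed that $m_2(K_3)=1/4$, and later asked what happens with more colours~\cite{Go85}. Cummings, Kr\'al', Pfender, Sperfeld, Treglown and Young~\cite{CKPSTY} proved that $m_3(K_3)=1/25$ and found the extremal colourings. Kiem, Pokutta and Spiegel~\cite{KPS} proved that $m_4(K_3)=1/256$. Both proofs rest on flag algebra computations.

All three values come from one construction, which Fox~\cite{Fox} considered for general $k$. Put $N:=R_{k-1}-1$.
\begin{itemize}
\item Take a $(k-1)$-coloured $K_N$ with no monochromatic triangle. Replace its vertices by classes whose sizes sum to $n$ and differ by at most one. Edges between classes inherit their colours, and edges inside classes get colour $k$. Call the result $G_{ex}(n,k)$.
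\item Let $\mathcal G_{n,k}$ be the set of $k$-coloured copies of $K_n$ in which one colour forms $N$ disjoint cliques that cover the vertices and whose sizes differ by at most one, and no other colour contains a triangle. Thus $G_{ex}(n,k)\in\mathcal G_{n,k}$.
\end{itemize}

\begin{question}[\cite{CKPSTY}]\label{q}
For $k\ge4$ and large $n$, does $G_{ex}(n,k)$ have the fewest monochromatic triangles among all $k$-coloured copies of $K_n$?
\end{question}

This is open for every $k\ge5$. One difficulty is that $N$ is then unknown, so a proof cannot inspect the colouring that is blown up. Indeed, it was shown only in 2026, by OpenAI, that $R_k$ grows superexponentially (see~\cite{St}).

The closest earlier work is that of Fox and Wigderson~\cite{FW}, who modified the graph being counted. They proved that blow-ups are optimal in two colours for a clique of order at least four with very many pendant edges. They proved the same in three colours for large cliques, assuming a conjecture on the growth of Ramsey numbers. We use their idea that extra tree edges force one colour to be sparse. Unions of triangles and matchings were studied in two colours by Lee and Noel~\cite{LN}.

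Our main result covers every number of colours and needs no hypothesis on Ramsey numbers.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge3$, let $F$ be any forest with at least $C\log k/\log\log k$ edges, and let $n$ be sufficiently large. Then a $k$-coloured $K_n$ has the fewest monochromatic copies of $K_3\sqcup F$ if and only if it belongs to $\mathcal G_{n,k}$.
\end{theorem}

\begin{corollary}
If $k\ge3$ and $F$ is a forest with $L\ge C\log k/\log\log k$ edges, then
\[
m_k(K_3\sqcup F)=(R_{k-1}-1)^{-L-2}.
\]
\end{corollary}

So a graph on $o(\log k)$ vertices already singles out a colouring with $k^{\Theta(k)}$ classes. This falls short of answering Question~\ref{q}, in which the forest is empty.

There is a reason for keeping the forest disjoint from the triangle. For a connected graph, different classes of a blow-up may use different inner colours. Hence the analogue of Theorem~\ref{main} for any connected graph containing a triangle would prove the equality $r^*(K_3,\dots,K_3)=R_{k-1}-1$ conjectured by Liu, Pikhurko and Sharifzadeh~\cite{LPS}.

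The bound on $F$ is connected with another old problem. Let $g_N(H)$ be the limit, as $n\to\infty$, of the least number of labelled copies of $H$ in an $n$-vertex graph with independence number at most $N$, divided by $n^h$. Erd\H{o}s~\cite{Er} conjectured that, when $H$ is a clique, this is attained by $N$ disjoint cliques of equal size. Nikiforov~\cite{Ni} disproved the conjecture. Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS} showed that it fails even for $H=K_3$ when $N$ is large. We determine how many extra edges make it true.

\begin{theorem}\label{erdos}
Let $\eps>0$, let $N$ be sufficiently large in terms of $\eps$, and let $F$ be a forest with $L$ edges.
\begin{enumerate}
\item If $L\ge(1+\eps)\log N/\log\log N$, then $g_N(K_3\sqcup F)=N^{-L-2}$.
\item If $L\le(1-\eps)\log N/\log\log N$, then $g_N(K_3\sqcup F)<N^{-L-2}$.
\end{enumerate}
\end{theorem}

The graphs in the second part are blow-ups of triangle-free graphs with small independence number, as in~\cite{DHMNS}. We cannot rule out that a graph of this kind occurs as the last colour of a colouring that beats $G_{ex}(n,k)$. The inequality $R_k\le kR_{k-1}$ limits what it could gain, which is why Theorem~\ref{main} involves $k$ where Theorem~\ref{erdos} involves $N$.

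The proofs use no computer. They combine a refinement of the Caro--Wei random ordering argument~\cite{Ca,We} with Shearer's bound on independent sets~\cite{Sh}. The passage from densities to an exact result follows the pattern of~\cite{CKPSTY} and~\cite{FW}.

\section{Notation}

Colours are the elements of $[k]$, and $G_a$ is the spanning subgraph of a coloured graph $G$ formed by the edges of colour $a$. The disjoint union of graphs is written $\sqcup$. A labelled copy is an injective homomorphism. Logarithms are natural.

Put $f(i):=R_i-1$, so that $f(0)=1$, $f(1)=2$, $f(2)=5$ and $f(3)=16$. Except in Section~\ref{sec:erdos} and Lemmas~\ref{greedy}--\ref{sparse}, we have $k\ge3$ and $N=f(k-1)$. Greenwood and Gleason~\cite{GG} showed that
\begin{equation}\label{gg}
f(k)\le kN+1\le 1.1\,kN .
\end{equation}
Chung~\cite{Ch} proved that $f(i+1)\ge 3f(i)+f(i-2)$ for $i\ge3$. With the values above, this gives $f(i+1)\ge\frac52f(i)$ for $i\ge1$ and $f(i+1)\ge2f(i)$ for $i\ge0$. Hence
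\begin{equation}\label{chung}
f(k-j)\le \frac{2N}{5\cdot 2^{j-2}}\le\frac{4N}{5j}\qquad(2\le j\le k).
\end{equation}

Set $\gamma:=1.001$. Fix an absolute constant $L_0\ge 922$ such that
\begin{equation}\label{L0}
\gamma^L\ge\max\{2\cdot10^6,\ 216L+433\}\qquad\text{for all }L\ge L_0 .
\end{equation}

\section{Graph densities}

Let $U$ be a graph on a set $V$ of $n$ vertices. Write $x\sim y$ if $x$ and $y$ are adjacent or equal. Throughout, $x,y,z$ inside a probability or expectation are independent uniform vertices. Define
\[
d(v):=\Pr(v\sim y),\qquad p(U):=\Pr(x\sim y),\qquad t(U):=\Pr(x\sim y,\ y\sim z,\ x\sim z).
\]
Let $P$ be the event that $x\sim y$, $y\sim z$ and $x\not\sim z$, so that $xyz$ is an induced path.

A forest $F$ with $L$ edges satisfies Sidorenko's inequality~\cite{Si}: a random map $V(F)\to V$ is a homomorphism with probability at least $(2e(U)/n^2)^L$. Therefore, if $H=K_3\sqcup F$ has $h$ vertices, then
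\begin{equation}\label{count}
U\text{ contains at least }\bigl(t(U)\,p(U)^L-o(1)\bigr)n^h\text{ labelled copies of }H .
\end{equation}

For a $k$-coloured complete graph $G$, put
\[
\rho_a:=Np(G_a),\qquad T_a:=N^2t(G_a),\qquad \Phi(G):=\sum_{a\in[k]}T_a\rho_a^{L}.
\]
The normalisation makes $\rho_k$ and $T_k$ tend to $1$ in $G_{ex}(n,k)$. The next result describes every colouring that does about as well. It is proved in Section~\ref{sec:random}.

\begin{proposition}\label{prop}
There is an absolute constant $C\ge L_0$ such that the following holds for $k\ge3$ and $L\ge C\log k/\log\log k$. Suppose that $G$ is a $k$-coloured $K_n$ with $\Phi(G)\le1+o(1)$, where $n\to\infty$. Then the colours can be permuted so that, for large $n$:
\begin{enumerate}
\item $\rho_a\ge\gamma$ and $T_a=o(1)$ for every $a<k$;
\item there is a partition $V_1,\dots,V_N$ of the vertices, with $|V_i|=(1+o(1))n/N$, such that $G_k$ differs in $o(n^2)$ pairs from the union of the cliques on $V_1,\dots,V_N$.
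\end{enumerate}
\end{proposition}

\section{Random independent sets}\label{sec:random}

Let $U$ be a graph on $V$ and let $\B$ be a set of $3$-subsets of $V$. Put $b:=6|\B|/n^3$. Call $(U,\B)$ \emph{$M$-bounded} if every independent set of $U$ containing no member of $\B$ has at most $M$ vertices.

The main example is the following. Let $U$ be the union of $j$ colours of a $k$-colouring, and let $\B$ consist of the monochromatic triangles in the other colours. Then $(U,\B)$ is $f(k-j)$-bounded.

\subsection{A greedy process}

The first term in the next lemma is the Caro--Wei bound. The second measures how far $U$ is from a disjoint union of cliques.

\begin{lemma}\label{greedy}
Let $(U,\B)$ be $M$-bounded, let $d_0>0$, and put $D(v):=\max\{d(v),d_0\}$. Then
\[
\E\frac1{D(x)}+\E\frac{\mathbf 1_P}{(D(x)+D(y)+D(z))^3}\le M+\frac{4b}{d_0^3}.
\]
\end{lemma}

\begin{proof}
Let each vertex arrive at the times of a Poisson process of rate $1/n$, independently of the other vertices. A \emph{predecessor} of an arrival $(v,s)$ is an arrival $(v',s')$ with $s'<s$ and $v'\sim v$. An arrival has \emph{depth $0$} if it has no predecessor. It has \emph{depth $i+1$} if it has exactly one predecessor, and that predecessor has depth $i$.

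Mark each arrival $(v,s)$ independently with probability $e^{-s(D(v)-d(v))}$. Let $I$ be the set of marked arrivals of depth $0$ or $2$. No member of $I$ is a predecessor of another, since the predecessor of an arrival of depth $2$ has depth $1$. So the members of $I$ have distinct vertices, and these form an independent set. If this set contains $X$ members of $\B$, then deleting one vertex from each shows that
\begin{equation}\label{IX}
|I|\le M+X .
\end{equation}

We take expectations using the Mecke formula~\cite[Chapter~4]{LP}. It says that the expected number of tuples of distinct arrivals with a given property is the integral, over all tuples, of the probability that the property holds once the tuple is added to the process.

An arrival $(x,s)$ is marked and has depth $0$ with probability $e^{-sD(x)}$. So the expected number of such arrivals is $\E\,1/D(x)$.

Next let $xyz$ be an induced path, with $z,y,x$ arriving at times $s_1<s_2<s$. Suppose that no other arrival before time $s$ is equal or adjacent to $x$, $y$ or $z$. Then $(x,s)$ has depth $2$. The probability that this happens and $(x,s)$ is marked is at least $e^{-sA}$, where $A:=D(x)+D(y)+D(z)$. An arrival of depth $2$ determines its chain of predecessors, and
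\[
\int_0^\infty \frac{s^2}2\,e^{-sA}\,ds=A^{-3}.
\]
Hence $\E|I|$ is at least the left-hand side of the lemma.

Finally, consider three arrivals on a member of $\B$ that is independent in $U$, and let $(v,s)$ be the last of them. For all three to lie in $I$, this arrival must be marked and have at most one predecessor. The function $e^{-u}(1+u)$ decreases for $u\ge0$, so this has probability
\[
e^{-sD(v)}(1+sd(v))\le e^{-sd_0}(1+sd_0).
\]
Thus
\[
\E X\le b\int_0^\infty\frac{s^2}2\,e^{-sd_0}(1+sd_0)\,ds=\frac{4b}{d_0^3},
\]
and the lemma follows from \eqref{IX}.
\end{proof}

\subsection{Graphs close to the Tur\'an density}

In the next two lemmas $N$ is any positive integer, $(U,\B)$ is $N$-bounded, and
\[
\rho:=Np(U),\qquad T:=N^2t(U),\qquad \Delta:=N^2b .
\]
It is essential that the constants below do not depend on $N$.

\begin{lemma}\label{near}
Put $\eta:=\rho-1+108\Delta$. Then
\begin{equation}\label{eta}
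\frac1N\,\E\,(Nd(x)-1)^2+\frac{\Pr(P)}{27N}\le\eta .
\end{equation}
Moreover, if $\rho\le\gamma$ and $L\ge L_0$, then
\begin{equation}\label{nearbound}
T\rho^L+\gamma^L\Delta\ge\min\{2,\ 1+\eta+\Delta\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u(v):=Nd(v)$ and $w(v):=\max\{u(v),1/3\}$, and let
\[
\Pi:=N^2\,\E\frac{\mathbf 1_P}{(w(x)+w(y)+w(z))^3}.
\]
Lemma~\ref{greedy} with $d_0=1/(3N)$ gives $\E\,1/w(x)+\Pi\le1+108\Delta$.

Write $1/w=2-u+\psi(u)$. Then $\psi(u)=(u-1)^2/u$ for $u\ge1/3$, and $\psi(u)=1+u$ for $u<1/3$. Since $\E\,u(x)=\rho$, we obtain
\begin{equation}\label{psi}
\E\,\psi(u(x))+\Pi\le\eta .
\end{equation}
Both $u$ and $w$ are at most $N$, so $\psi(u)\ge(u-1)^2/N$ and $\Pi\ge\Pr(P)/(27N)$. This proves \eqref{eta}.

Let $S:=\{v:u(v)\le2\}$. For $u>2$ we have $\psi(u)\ge u/4$. So \eqref{psi} gives
\[
\kappa:=N\,\Pr(x,y\in S,\ x\sim y)\ge\rho-2\,\E\bigl[u(x)\mathbf 1_{x\notin S}\bigr]\ge\rho-8\eta .
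\]
By the Cauchy--Schwarz inequality,
\[
N^2\,\Pr(x,y,z\in S,\ x\sim y,\ y\sim z)\ge\kappa^2\ge2\kappa-1 .
\]
Also $N^2\,\Pr(x,y,z\in S\text{ and }P)\le6^3\,\Pi\le216\eta$. Subtracting, and using $\rho=1+\eta-108\Delta$, we get
\begin{equation}\label{Tbound}
T\ge2\rho-1-232\eta=1-230\eta-216\Delta .
\end{equation}

To prove \eqref{nearbound} we may assume that $\gamma^L\Delta<2$. Then $\Delta<10^{-6}$ by \eqref{L0}, and so $0\le\eta\le0.0012$. Hence $230\eta+216\Delta<1/2$, and \eqref{Tbound} gives $\log T\ge-460\eta-432\Delta$.

We have $\log\rho\ge(\rho-1)/2$ if $1\le\rho\le2$, and $\log\rho\ge2(\rho-1)$ if $1/2\le\rho\le1$. In both cases $\log\rho\ge\eta/2-216\Delta$. Therefore
\[
T\rho^L\ge1+\log(T\rho^L)\ge1+(L/2-460)\eta-(216L+432)\Delta .
\]
Now \eqref{nearbound} follows from $L\ge922$ and \eqref{L0}.
\end{proof}

\subsection{Graphs with few triangles}

We use Shearer's theorem~\cite{Sh} in the following form. A triangle-free graph on $m$ vertices with average degree at most $d$, where $d\ge3$, has an independent set of size at least $m(\log d-1)/d$.

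\begin{lemma}\label{sparse}
If $\rho\ge1$ and $n$ is sufficiently large in terms of $N$, then $T+\Delta\ge e^{-27\rho}$.
\end{lemma}

\begin{proof}
Let $B:=\lceil e^{12\rho}\rceil$, and suppose that $T+\Delta\le1/(4B^2)$. Choose a set of $s:=2BN$ vertices uniformly at random. The expected number of triples in it that are triangles of $U$ or members of $\B$ is at most $(t(U)+b)s^3/6\le BN/3$. The expected number of edges is at most $p(U)s^2/2=2\rho B^2N$.

By Markov's inequality, some choice has at most $BN$ such triples and at most $6\rho B^2N$ edges. Delete exactly $BN$ vertices, including one from each triple. What remains is a triangle-free graph on $BN$ vertices, with average degree at most $12\rho B$, that contains no member of $\B$. It has an independent set of size at least
\[
N\,\frac{\log(12\rho B)-1}{12\rho}>N,
\]
a contradiction. Thus $T+\Delta>1/(4B^2)\ge e^{-24\rho}/16\ge e^{-27\rho}$.
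\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Put $\rho^*:=1+\sqrt{\log k}$. Since $\log\rho^*\ge\frac12\log\log k$ and $\sqrt{\log k}=O(\log k/\log\log k)$, we can choose $C\ge L_0$ so that the hypothesis on $L$ implies
\begin{equation}\label{Lbig}
L\ge L_0,\qquad(\rho^*)^L\ge4k^2,\qquad L\log\gamma\ge27\rho^*+1 .
\end{equation}
Call a colour $a$ \emph{light} if $\rho_a<\gamma$. Take $n$ so large that $\Phi(G)<2$. We first show that exactly one colour is light.

Suppose that no colour is light, and let $\rho:=\min_a\rho_a$. Then $\Phi(G)\ge\rho^L\sum_aT_a$.

If $\rho\le\rho^*$, apply Lemma~\ref{sparse} to a colour attaining the minimum. With \eqref{Lbig}, it gives $\Phi(G)\ge\gamma^Le^{-27\rho^*}>2$, a contradiction.

If $\rho>\rho^*$, note that every set of $2f(k)$ vertices spans at least $f(k)$ monochromatic triangles. Averaging over these sets gives $\sum_at(G_a)\ge3/(4f(k)^2)$. Hence $\sum_aT_a\ge1/(2k^2)$ by \eqref{gg}, and $\Phi(G)\ge2$ by \eqref{Lbig}. This is again a contradiction.

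Suppose next that there are $j\ge2$ light colours. Let $U$ be their union, and let $\B$ be the set of monochromatic triangles in the other colours. Then $p(U)\le q:=j\gamma/N$. Apply Lemma~\ref{greedy} with $d_0=q/2$. As $1/\max\{u,1/2\}\ge2-u$ for all $u\ge0$, we have $\E\,1/D(x)\ge1/q$. Using \eqref{chung}, we obtain
\[
\frac1q\le f(k-j)+\frac{32b}{q^3}\le\frac{4\gamma}{5q}+\frac{32b}{q^3}.
\]
So $b\ge0.006\,q^2\ge1/(50N^2)$. The triangles of $\B$ have colours that are not light. Therefore $\Phi(G)\ge\gamma^L/50>2$, a contradiction.

So there is exactly one light colour, which we call $k$. Apply Lemma~\ref{near} with $U=G_k$ and with $\B$ the set of monochromatic triangles in the other colours. It gives
\[
\min\{2,\ 1+\eta+\Delta\}\le T_k\rho_k^L+\gamma^L\Delta\le\Phi(G)\le1+o(1).
\]
Thus $\eta,\Delta=o(1)$, and the first assertion follows.

By \eqref{eta}, all but $o(n)$ vertices have degree $(1+o(1))n/N$ in $G_k$, and $G_k$ has $o(n^3)$ induced paths on three vertices. The induced removal lemma~\cite{AFKS} says that a graph with $o(n^3)$ such paths can be rid of all of them by changing $o(n^2)$ pairs. The resulting graph is a disjoint union of cliques, in which all but $o(n)$ vertices still have degree $(1+o(1))n/N$. So it has exactly $N$ cliques of size $(1+o(1))n/N$, and these cover all but $o(n)$ vertices. Adding the uncovered vertices to one of them gives the second assertion.\qed

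\section{Proof of Theorem~\ref{main}}

\subsection{The approximate structure}

Let $C$ be as in Proposition~\ref{prop}. Let $F$ have $L\ge C\log k/\log\log k$ edges, and let $H:=K_3\sqcup F$ have $h$ vertices. Put $\zeta:=N^{-L-2}$.

Let $G$ be a $k$-coloured $K_n$ with the least possible number $Z$ of monochromatic labelled copies of $H$. We let $n\to\infty$ with $k$ and $F$ fixed. All error terms are uniform over the vertices and edges of $G$.

Comparing with $G_{ex}(n,k)$ gives $Z\le(\zeta+o(1))n^h$. By \eqref{count}, it follows that $\Phi(G)\le1+o(1)$. So Proposition~\ref{prop} applies. Let $V_1,\dots,V_N$ be the partition it provides.

Call a monochromatic triangle \emph{bad} if its colour is not $k$. There are $o(n^3)$ bad triangles. Every colour $a<k$ has $\rho_a\ge\gamma$, so Sidorenko's inequality shows that
\begin{equation}\label{bad}
\text{each bad triangle is the triangle of at least }\bigl(6\gamma^LN^{-L}-o(1)\bigr)n^{h-3}\text{ copies of }H .
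\end{equation}
Here and below, copies are labelled and monochromatic.

\begin{claim}\label{c1}
Every vertex lies in at most $(h\zeta+o(1))n^{h-1}$ copies of $H$.
\end{claim}

\begin{proof}
Let $Z_v$ be the number of copies containing $v$. By averaging, some vertex $u$ has $Z_u\le hZ/n$. Given $v\ne u$, recolour each edge $vv'$ with $v'\neq u$ by the colour of $uv'$. The new colouring has at most $Z-Z_v+Z_u+O(n^{h-2})$ copies. The minimality of $G$ gives $Z_v\le Z_u+O(n^{h-2})$.
\end{proof}

\subsection{Placing every vertex}

\begin{claim}\label{c2}
Every vertex $v$ lies in $o(n^2)$ bad triangles. Moreover, there is an index $i$ such that the neighbourhood of $v$ in $G_k$ differs from $V_i$ in $o(n)$ vertices.
\end{claim}

\begin{proof}
Let $x_i$ be the proportion of $V_i$ joined to $v$ in colour $k$, and let $\sigma:=\sum_ix_i$. We may assume that $x_1$ is the largest of the $x_i$. Let $\beta(n/N)^2$ be the number of bad triangles containing $v$.

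We count three kinds of copies containing $v$, in units of $\zeta n^{h-1}$ and up to an error of $o(1)$.
\begin{itemize}
\item Copies of colour $k$ in which $v$ lies in the triangle contribute $3\sum_ix_i^2$.
\item Copies of colour $k$ in which $v$ plays the role of a given vertex $r$ of $F$ contribute $\sigma^{\deg r}$. Indeed, each edge of $F$ at $r$ gives a factor $\sigma/N$, each other edge of $F$ gives a factor $1/N$, and the triangle gives a factor $N^{-2}$.
\item Copies of other colours contribute at least $6\gamma^L\beta$, by \eqref{bad}.
\end{itemize}
Bernoulli's inequality gives $\sum_{r\in V(F)}\sigma^{\deg r}\ge h-3+2L(\sigma-1)$. So Claim~\ref{c1} implies that
\begin{equation}\label{vertex}
3\sum_ix_i^2+2L(\sigma-1)+6\gamma^L\beta\le3+o(1).
\end{equation}
In particular $\sigma\le1.01$, and hence $x_i\le0.51$ for $i\ge2$.

Choose $v_i\in V_i$ uniformly and independently for each $i\in[N]$. With probability $1-o(1)$, these vertices differ from $v$ and span neither an edge of colour $k$ nor a bad triangle. With probability $\prod_i(1-x_i)-o(1)$, it is also true that none of them is joined to $v$ in colour $k$. In that case $v,v_1,\dots,v_N$ span a $(k-1)$-coloured clique on $R_{k-1}$ vertices. It has a monochromatic triangle, which must contain $v$.

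The expected number of bad triangles of the form $vv_iv_j$ is at most $\beta+o(1)$. We have $1-x\ge e^{-2x}$ for $0\le x\le0.51$. Writing $y:=1-x_1$, we deduce that
\[
\beta\ge\prod_i(1-x_i)-o(1)\ge ye^{-2\sigma}-o(1)\ge y/8-o(1).
\]
Put $\sigma':=\sigma-x_1$. Since $3x_1^2\ge3-6y$, inequality \eqref{vertex} now gives
\[
2L\sigma'+6\gamma^L\beta\le(2L+6)y+o(1)\le(16L+48)\beta+o(1).
\]
By \eqref{L0}, we have $6\gamma^L\ge16L+49$. So $\beta$ and $\sigma'$ are $o(1)$, and therefore so is $y$.
\end{proof}

Move each vertex to the class given by Claim~\ref{c2}. By Proposition~\ref{prop}, only $o(n)$ vertices move. We keep the names $V_1,\dots,V_N$ for the new classes. The neighbourhood in $G_k$ of \emph{every} vertex now differs from its own class in $o(n)$ vertices.

\subsection{Completing the cliques}

\begin{claim}\label{c3}
Each $V_i$ is a clique in $G_k$.
\end{claim}

\begin{proof}
Suppose that $u,v\in V_1$, say, are joined in a colour other than $k$. Choose $v_i\in V_i$ uniformly and independently for $2\le i\le N$. By Claim~\ref{c2}, with probability $1-o(1)$ the vertices $u,v,v_2,\dots,v_N$ span no edge of colour $k$, and span no bad triangle that omits $u$ or omits $v$. There are $N+1=R_{k-1}$ of them, so some $uvv_i$ is then a bad triangle.

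It follows that $uv$ lies in at least $(1-o(1))n/N$ bad triangles. By \eqref{bad}, recolouring $uv$ with colour $k$ destroys at least
\[
(6\gamma^L-o(1))\,N^{-L-1}n^{h-2}
\]
copies of $H$.

All degrees in $G_k$ are $(1+o(1))n/N$. So the recolouring creates at most $(6+o(1))N^{-L-1}n^{h-2}$ copies in which $uv$ is an edge of the triangle. It creates at most $(2L+o(1))N^{-L-1}n^{h-2}$ copies in which $uv$ is an edge of $F$. As $6\gamma^L>6+2L$, this contradicts the minimality of $G$.
\end{proof}

Put $n_i:=|V_i|$. Let $Q(n_1,\dots,n_N)$ be the number of labelled copies of $H$ in the disjoint union of cliques of these sizes. Claim~\ref{c3} gives $Z\ge Q(n_1,\dots,n_N)$. A blow-up of a triangle-free $(k-1)$-coloured $K_N$ with these class sizes has exactly $Q(n_1,\dots,n_N)$ copies, so equality holds.

A bad triangle would give a further copy of $H$, by \eqref{bad}. An edge of colour $k$ between two classes would also give a further copy, since it could serve as an edge of $F$. So $G$ has neither. It remains to compare the class sizes.

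\begin{claim}\label{c4}
We have $|n_i-n_j|\le1$ for all $i$ and $j$.
\end{claim}

\begin{proof}
The function $Q$ is a symmetric polynomial of degree $h$. Its homogeneous part of degree $h$ is
\[
Q_0=\prod_K\ \sum_in_i^{|K|},
\]
where $K$ runs over the components of $H$. Consider $Q_0$ along the line
\[
(1/N+s,\ 1/N-s,\ 1/N,\dots,1/N).
\]
At $s=0$ each factor is positive, has derivative zero, and has non-negative second derivative. The factor belonging to the triangle has positive second derivative. So $Q_0$ has positive second derivative at $s=0$.

Suppose that $n_1\ge n_2+2$. Put $\bar n:=(n_1+n_2)/2$ and
\[
\phi(s):=Q(\bar n+s,\ \bar n-s,\ n_3,\dots,n_N).
\]
All class sizes are $(1+o(1))n/N$, so for large $n$ we have $\phi''(s)>0$ whenever $|s|\le(n_1-n_2)/2$. The function $\phi$ is also even. Hence
\[
Q(n_1-1,n_2+1,n_3,\dots,n_N)<Q(n_1,\dots,n_N)=Z .
\]
The left-hand side is attained by a blow-up, which contradicts the minimality of $G$.
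\end{proof}

Thus $G\in\mathcal G_{n,k}$. All members of $\mathcal G_{n,k}$ contain the same number of copies of $H$, so they are all extremal. This proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{erdos}}\label{sec:erdos}

\subsection{Large forests}

The disjoint union of $N$ equal cliques shows that $g_N(K_3\sqcup F)\le N^{-L-2}$. For the reverse inequality, let $U$ be a large graph with independence number at most $N$, so that $(U,\emptyset)$ is $N$-bounded. Put $\rho:=Np(U)$ and $T:=N^2t(U)$. By \eqref{count}, it suffices to prove that $T\rho^L\ge1$.

By Tur\'an's theorem, every vertex set $S$ contains at least $|S|^2/N$ ordered pairs $(x,y)$ with $x\sim y$. Taking $S=V$ gives $\rho\ge1$. Taking $S$ to be each closed neighbourhood in turn gives $t(U)\ge\E\,d(x)^2/N$. Hence $T\ge\rho^2/N\ge1/N$.

Let $\rho^*:=\log N/(\log\log N)^2$, and recall that $N$ is large. There are three cases.
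\begin{itemize}
\item If $\rho\le\gamma$, then $T\rho^L\ge1$ by Lemma~\ref{near}.
\item If $\gamma<\rho\le\rho^*$, then Lemma~\ref{sparse} gives $T\rho^L\ge e^{-27\rho^*}\gamma^L$. This is at least $1$, since $L\ge\rho^*\log\log N$.
\item If $\rho>\rho^*$, then $\log(\rho^L)\ge L(\log\log N-2\log\log\log N)\ge\log N$. So again $T\rho^L\ge1$.
\end{itemize}

\subsection{Small forests}

By a theorem of Kim~\cite{Ki}, there is an absolute constant $c>0$ such that, for large $N$, some triangle-free graph $\Gamma$ on $m\ge cN^2/\log N$ vertices has independence number at most $N$. Its neighbourhoods are independent sets, so its degrees are at most $N$.

Replace the vertices of $\Gamma$ by cliques of equal size, and join two cliques completely when the corresponding vertices are adjacent. The resulting graph $U$ has independence number at most $N$. Every vertex has $d(v)\le(N+1)/m$, so the density of $F$ in $U$ is at most $((N+1)/m)^L$. Every triangle has two vertices in the same clique, so $t(U)\le3(N+1)/m^2$. Thus, for an absolute constant $C'$,
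\[
N^{L+2}\,g_N(K_3\sqcup F)\le\frac{3(N+1)N^2}{m^2}\left(\frac{N(N+1)}m\right)^{L}\le\frac{(C'\log N)^{L+2}}N .
\]
If $L\le(1-\eps)\log N/\log\log N$, the right-hand side is at most $N^{-\eps+o(1)}$, which is less than $1$ for large $N$.\qed

\end{document}
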